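\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{theomain}{Theorem}
\renewcommand{\thetheomain}{\Alph{theomain}}
\newtheorem{coromain}[theomain]{Corollary}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pr}{\operatorname{\mathbb{P}}}
\newcommand{\esp}{\operatorname{\mathbb{E}}}
\newcommand{\wass}{\operatorname{W}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Cs}{\mathcal{C}^s_1}
\newcommand{\Bs}{\mathcal{B}^s}
\newcommand{\Dy}{\mathcal{D}}
\newcommand{\opL}{\mathrm{L}}

\title{Empirical measures of contracting Markov chains converge at the independent rate}
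\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal rate of convergence, in duality with $\mathcal{C}^s$ observables, of the empirical measure of a Wasserstein-contracting Markov chain on a bounded subset of $\R^d$. For all $s>0$ and all $d$, it is the rate of independent samples, once the number of steps is divided by the contraction time. This removes the logarithmic losses in bounds of Kloeckner and Riekert. At the critical regularity $s=d/2$, the rate depends on the parity of $d$.

We also compare chains and independent samples for each fixed stationary measure. For the Wasserstein metric, we obtain such a comparison on every complete separable metric space, with a universal constant. For $\mathcal{C}^s$ observables, we obtain it for all non-integer $s$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
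\section{Introduction}

\subsection{Empirical measures and contraction}

Let $(X_k)_{k\ge1}$ be a Markov chain on a complete separable metric space $(\Omega,\rho)$, with $t$-step transition kernel $(m^t_x)_{x\in\Omega}$. Subsets of $\R^d$ always carry the Euclidean metric. The measures $m_x=m^1_x$ and the law of $X_1$ are assumed to have a finite first moment, and the law of $X_1$ is otherwise arbitrary. Our standing hypothesis is that, for some $D\ge1$ and $\theta\in(0,1)$,
\begin{equation}
\wass_1(m_x^t,m_y^t)\le D\theta^t\rho(x,y)\qquad\text{for all } x,y\in\Omega,\ t\ge1,
\label{eq:contraction}
\end{equation}
where $\wass_1$ is the Wasserstein metric. For $D=1$ this is Ollivier's positive curvature condition \cite{Oll}. The chain has a unique stationary measure $\mu$ with finite first moment, and we study the size of
\[\lVert\hat\mu_n-\mu\rVert_\F=\sup_{f\in\F}\lvert\hat\mu_n(f)-\mu(f)\rvert,\qquad \hat\mu_n=\frac1n\sum_{k=1}^n\delta_{X_k}.\]
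This is the largest error made when a single trajectory is used to integrate all functions of a class $\F$. The class $\Lip_1$ of $1$-Lipschitz functions gives $\wass_1$.

On $\R^d$ we also use the following classes. Write $s=k+\gamma$ with $k\ge0$ an integer and $\gamma\in(0,1]$. Then $\Cs$ consists of the $k$ times continuously differentiable functions whose partial derivatives of orders $1,\dots,k$ are bounded by $1$, and whose partial derivatives of order $k$ have $\gamma$-H\"older constant at most $1$. We set $\Bs=\{f\in\Cs:\lVert f\rVert_\infty\le1\}$. For probability measures on a bounded set, these two classes and the one used in \cite{Klo} define equivalent distances.

Our benchmark is the error of an i.i.d.\ sample $(Y_i)$ of law $\mu$:
\[e_N(\mu,\F)=\esp\Big\lVert\frac1N\sum_{i=1}^N\delta_{Y_i}-\mu\Big\rVert_\F,\qquad e_N(\mu)=e_N(\mu,\Lip_1).\]
The sample size to be compared with $n$ steps of the chain is
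\[N=\lceil n/T\rceil,\qquad\text{where } T=\min\{t\ge1: D\theta^t\le1/2\}.\]
It is of the order of $\bar n=(1-\theta)n$. Indeed, $1-t(1-\theta)\le\theta^t\le e^{-t(1-\theta)}$ gives
\begin{equation}
\frac{\bar n}{1+\log 2D}\le N\le\lceil2\bar n\rceil.
\label{eq:N}
\end{equation}

\subsection{Optimal rates}

For bounded $\Omega\subset\R^d$ and large $n$, the main theorem of Kloeckner \cite{Klo} bounds $\esp\lVert\hat\mu_n-\mu\rVert_{\Cs}$ by a constant times
\begin{equation}
\frac{(\log\bar n)^{\frac d{2s+1}}}{\sqrt{\bar n}}\quad(s>d/2),\qquad
\frac{\log\bar n}{\sqrt{\bar n}}\quad(s=d/2),\qquad
\frac{(\log\bar n)^{d-2s+\frac sd}}{\bar n^{s/d}}\quad(s<d/2).
\label{eq:old}
\end{equation}
Our main result gives the exact order. A kernel satisfying \eqref{eq:contraction} on a bounded domain extends by continuity to the closure, so nothing is lost by taking $\Omega$ compact.

\begin{theomain}\label{main:rates}
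Let $\Omega\subset\R^d$ be compact and $s>0$. There is a constant $C=C(d,s,\diam\Omega)$ such that, under \eqref{eq:contraction} and for all $n\ge1$,
\[\esp\lVert\hat\mu_n-\mu\rVert_{\Cs}\le C\,r_{s,d}(N),\qquad
r_{s,d}(N)=\begin{dcases*}
\frac1{\sqrt N} & when $s>d/2$,\\
\sqrt{\frac{\log 2N}{N}} & when $s=d/2$, $d$ even,\\
\frac{\log 2N}{\sqrt N} & when $s=d/2$, $d$ odd,\\
\frac1{N^{s/d}} & when $s<d/2$.
\end{dcases*}\]
Conversely, for every $\theta\in(0,1)$, some chain on $[0,1]^d$ satisfies \eqref{eq:contraction} with $D=1$ and has $\esp\lVert\hat\mu_n-\mu\rVert_{\Cs}\ge c\,r_{s,d}(N)$ for all $n$, where $c=c(d,s)>0$.
\end{theomain}

Compared with \eqref{eq:old}:
\begin{itemize}
\item the logarithms disappear when $s\ne d/2$;
\item when $s=d/2$ we gain a factor $\sqrt{\log N}$ in even dimension, and show that nothing can be gained in odd dimension;
\item the bound holds for all $n$, and $D$ only enters through its logarithm, by \eqref{eq:N}.
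\end{itemize}

To our knowledge, \eqref{eq:old} was the best available bound under \eqref{eq:contraction}. Riekert \cite{Rie} extended it to unbounded domains, with the same rates in the compact case. The bounds for Markov chains in \cite{BLG,FG} assume decay of variance or of $L^2$ norms, and an absolutely continuous initial law. In continuous time, Schilling, Wang, Wu and Zhu \cite{SWWZ} obtain the exponent $1/(2d+1)$ for $\wass_1$ (for $d\ge2$, given enough moments) assuming only contraction towards $\mu$. Pag\`es and Panloup \cite{PP} treat non-stationary processes, mainly through convergence in total variation, which \eqref{eq:contraction} does not imply.

We claim no novelty for independent samples, for which see \cite{Klo,Sch} and, for integer $s$, \cite{BL2}. In particular, the case $d=2$, $s=1$ is the theorem of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}, whose upper bound was extended to all measures by Talagrand \cite{Tal}; see also \cite{BL1}.

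The proof uses the decomposition method of \cite{Klo} with wavelets, which are used there for independent samples only. The difficulty is that contraction needs about $j$ steps to be felt at scale $2^{-j}$, so that estimating each variance separately loses a factor $j$. We instead apply contraction to signed sums of wavelets of the same scale, and follow the tree of dyadic cubes. This shows that only few coefficients can suffer such a loss.

\subsection{A comparison principle for the Wasserstein metric}

Theorem \ref{main:rates} is a worst-case statement. One may ask for more: is every contracting chain as good as $N$ independent samples of its own stationary measure? For $\wass_1$ the answer is yes, with no assumption on dimension or boundedness. Let $\nu_k$ be the law of $X_k$ and
\[w=\sup_{k\ge1}\wass_1(\nu_k,\mu)\le\min\big(\diam\Omega,\ D\wass_1(\nu_1,\mu)\big).\]

\begin{theomain}\label{main:W1}
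On any complete separable metric space, under \eqref{eq:contraction} and for all $n\ge1$,
\[\esp\wass_1(\hat\mu_n,\mu)\le10\,e_N(\mu)+\frac{4w}{N}.\]
Conversely, for every $\mu$ with finite first moment and every $\theta\in(0,1)$, some stationary chain of law $\mu$ satisfies \eqref{eq:contraction} with $D=1$ and has $\esp\wass_1(\hat\mu_n,\mu)\ge\frac18e_N(\mu)$ for all $n$.
\end{theomain}

Every upper bound on $e_N(\mu)$ thus transfers to contracting chains. For example:
\begin{itemize}
\item on $[0,1]^d$ with $d\ge4$, the bound $e_N(\mu)\le3\sqrt d\,N^{-1/d}$ of \cite{Klo} gives $\esp\wass_1(\hat\mu_n,\mu)\le34\sqrt d\,N^{-1/d}$;
\item on $\R^d$ with $d\ge3$, if $\mu$ has a moment of order $q>1$, $q\ne d/(d-1)$, the chain has the rate $N^{-1/d}+N^{-(q-1)/q}$ of \cite[Theorem 1]{FG}, whereas the exponent in \cite{Rie} is $(q-1)/(qd)$;
\item the bounds of \cite{WB} in terms of the intrinsic dimension of $\mu$ hold for the chain.
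\end{itemize}

The proof borrows a device from online matching, which appears in work of Holden, Peres and Zhai \cite{HPZ} and of Gupta, Guruganesh, Peng and Wajc \cite{GGPW}. If a random request is assigned to a point of an i.i.d.\ pool by a transport plan, then the remaining points are still i.i.d. Our observation is that the next request can be produced by applying the Markov kernel to the point just removed. The removed points then form an approximate trajectory, and by contraction a true trajectory stays close to it.

\subsection{Regular observables and a fixed stationary measure}

Let $\Dy_j$ be the set of dyadic cubes $2^{-j}(\tau+[0,1)^d)$, $\tau\in\mathbb{Z}^d$. For a finite measure $\nu$, set
\[\Phi_s(\nu,N)=\sum_{j\ge0}2^{-js}\sum_{Q\in\Dy_j}h_N(\nu(Q)),\qquad h_N(u)=\min\big(u,\sqrt{u/N}\big).\]
Sums of this kind are familiar from the independent case \cite{DSS,FG}.

\begin{theomain}\label{main:measure}
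Under the assumptions of Theorem \ref{main:rates}, for all $n\ge1$,
\[\esp\lVert\hat\mu_n-\mu\rVert_{\Cs}\le C\,\Phi_s(\mu,N).\]
If $s$ is not an integer, then $\Phi_s(\mu,N)\asymp e_N(\mu,\Cs)+N^{-1/2}$. All constants depend only on $d$, $s$ and $\diam\Omega$.
\end{theomain}

The comparison with independent samples thus holds measure by measure for $s=1$ and for all non-integer $s$. For integer $s\ge2$ we only obtain it up to a factor $\log2N$ (Proposition \ref{prop:lower}), and we do not know whether this factor can always be removed.

\subsection{Unbounded domains and concentration}

The rates of Theorem \ref{main:rates} persist on $\R^d$ under a moment condition. For integer $s$ this improves on \cite{Rie}, where a power of $n$ is lost for every finite $q$.

\begin{coromain}\label{main:unbounded}
Let $\Omega\subset\R^d$ be closed and $s\ge1$. Assume \eqref{eq:contraction} and $\int\lVert x\rVert^q\dd\mu\le M$, where $q>sd/(d-s)$ if $s<d/2$, and $q>\max(d,2)$ otherwise. Then for all $n\ge1$,
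\[\esp\lVert\hat\mu_n-\mu\rVert_{\Cs}\le C(d,s,q,M)\,r_{s,d}(N)+\frac{4\sqrt d\,w}{N}.\]
\end{coromain}

Finally, the usual bounded difference argument gives the following. The exponent is of order $(1-\theta)nt^2$, instead of $(1-\theta)^2nt^2$ in \cite{Klo,Rie}.

\begin{coromain}\label{main:conc}
Under the assumptions of Theorem \ref{main:rates}, there is $c=c(d,s,\diam\Omega)>0$ such that for all $n\ge1$ and $t>0$,
\[\pr\big[\lVert\hat\mu_n-\mu\rVert_{\Cs}\ge C\,r_{s,d}(N)+t\big]\le e^{-cNt^2}.\]
\end{coromain}

\paragraph{Structure of the paper}
Section \ref{sec:reduction} reduces the upper bounds to stationary chains with $D=1$ and $\theta=1/2$. Sections \ref{sec:W1} and \ref{sec:wavelets}, which can be read in either order, prove the upper bounds for $\wass_1$ and for $\Cs$. Section \ref{sec:lower} contains the lower bounds and completes the proofs of the three theorems. Section \ref{sec:conc} proves Corollary \ref{main:conc}.

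The notation $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. All suprema over test functions can be restricted to countable subclasses, so they are measurable. We use freely that optimal couplings can be chosen measurably in their marginals \cite[Corollary 5.22]{Vil}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to stationary chains}\label{sec:reduction}

Both lemmas of this section rest on standard arguments.

\begin{lemm}\label{lemm:monotone}
The sequence $e_k(\mu,\F)$ is non-increasing, and $k\,e_k(\mu,\F)$ is non-decreasing.
\end{lemm}

\begin{proof}
The empirical measure of $k+1$ points is the average of the empirical measures obtained by leaving out one point. This gives the first claim. The second follows from Jensen's inequality, on integrating out $Y_{k+1}$ in $\sum_{i\le k+1}(\delta_{Y_i}-\mu)$.
\end{proof}

Call a kernel, or a chain with this kernel, \emph{$\frac12$-contracting} if $\wass_1(m_x,m_y)\le\frac12\rho(x,y)$ for all $x,y$. Under \eqref{eq:contraction}, the kernel $m^T$ is $\frac12$-contracting and has stationary measure $\mu$.

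\begin{lemm}\label{lemm:reduction}
Let $\F$ be a class of $\beta$-H\"older functions of constant at most $H$, with $\beta\in(0,1]$. Assume that the stationary chain $(X'_i)_{i\ge1}$ with kernel $m^T$ satisfies
\[\esp\Big\lVert\sum_{i=1}^k(\delta_{X_i'}-\mu)\Big\rVert_\F\le NB\qquad\text{for all } k\le N.\]
Then
\[\esp\lVert\hat\mu_n-\mu\rVert_\F\le2B+\frac{2Hw^\beta}{(1-2^{-\beta})N}.\]
\end{lemm}

\begin{proof}
Let $T'=\min(T,n)$, so that $T'N\le2n$. For $1\le a\le T'$, let $\Psi_a=\lVert\sum_k(\delta_{X_k}-\mu)\rVert_\F$, where the sum runs over the at most $N$ times $k\le n$ congruent to $a$ modulo $T$. Then
\begin{equation}
\lVert\hat\mu_n-\mu\rVert_\F\le\frac2N\cdot\frac1{T'}\sum_{a=1}^{T'}\Psi_a.
\label{eq:classes}
\end{equation}
Fix $a$. Couple $X_a$ and $X'_1$ optimally, then couple optimally each later transition of the chains $(X_{a+iT})_{i\ge0}$ and $(X'_{1+i})_{i\ge0}$. This gives $\esp\rho(X_{a+iT},X'_{1+i})\le2^{-i}w$. By Jensen's inequality, $\esp\Psi_a\le NB+H\sum_{i\ge0}(2^{-i}w)^\beta$.
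\end{proof}

For $\F=\Cs$ we can take $\beta=\min(s,1)$ and $H=\sqrt d$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Wasserstein convergence and online matching}\label{sec:W1}

In this section we prove the following statement.

\begin{prop}\label{prop:W1}
A stationary $\frac12$-contracting chain satisfies $\esp\wass_1(\hat\mu_n,\mu)\le5e_n(\mu)$ for all $n$.
\end{prop}

By Lemma \ref{lemm:monotone}, we can then apply Lemma \ref{lemm:reduction} with $B=5e_N(\mu)$ and $\beta=H=1$. This is the upper bound of Theorem \ref{main:W1}.

\subsection{Selecting a point from a pool}

The next lemma is the selection rule of \cite{HPZ,GGPW}, written for a general measure.

\begin{lemm}\label{lemm:selection}
For each $\ell\ge1$ there is a Markov kernel $K_\ell$ from $\Omega\times\Omega^\ell$ to $\{1,\dots,\ell\}$ with the following property. Let $(Z,Y)$ have law $\mu\otimes\mu^{\otimes\ell}$, and let $I$ have conditional law $K_\ell(Z,Y)$ given $(Z,Y)$. Let $Y^-$ be $Y$ with its $I$-th entry deleted. Then
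\[\esp\rho(Z,Y_I)=e_\ell(\mu)\qquad\text{and}\qquad(Y_I,Y^-)\sim\mu\otimes\mu^{\otimes(\ell-1)}.\]
\end{lemm}

\begin{proof}
Draw $Y\sim\mu^{\otimes\ell}$. Given $Y$, draw $(Z,U)$ from an optimal coupling of $\mu$ and $\frac1\ell\sum_i\delta_{Y_i}$, then draw $I$ uniformly among the indices $i$ such that $Y_i=U$. By construction, $\esp\rho(Z,Y_I)=e_\ell(\mu)$.

Given $Y$, the point $Z$ has law $\mu$, so $(Z,Y)\sim\mu\otimes\mu^{\otimes\ell}$. Given $Y$, the index $I$ is uniform, so $I$ is independent of $Y$. Thus $(Y_I,Y^-)$ is obtained from $Y$ by an independent permutation of the entries, and has the same law as $Y$.

Let $K_\ell$ be the conditional law of $I$ given $(Z,Y)$. Any triple $(Z,Y,I)$ as in the statement has the same law as the one just built.
\end{proof}

\subsection{Coupling the chain with a pool}

\begin{proof}[Proof of Proposition \ref{prop:W1}]
We construct simultaneously the chain $X_k$, requests $Z_k$, selected points $U_k$, and pools $Y^{(k)}$ of size $\ell_k=2n-k+1$. Start with $(Z_1,Y^{(1)})\sim\mu\otimes\mu^{\otimes2n}$ and $X_1=Z_1$. For $k=1,\dots,n$, make the following two draws, each conditionally on everything drawn before.
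\begin{enumerate}
\item Draw an index from $K_{\ell_k}(Z_k,Y^{(k)})$. Let $U_k$ be the corresponding entry of $Y^{(k)}$, and delete this entry to obtain $Y^{(k+1)}$.
\item Draw $(X_{k+1},Z_{k+1})$ from an optimal coupling of $m_{X_k}$ and $m_{U_k}$.
\end{enumerate}
Given the past, $X_{k+1}$ has law $m_{X_k}$. Hence $(X_k)$ is a copy of the stationary chain.

We claim that $(Z_k,Y^{(k)})\sim\mu\otimes\mu^{\otimes\ell_k}$ for all $k\le n+1$. If this holds for some $k\le n$, Lemma \ref{lemm:selection} gives $(U_k,Y^{(k+1)})\sim\mu\otimes\mu^{\otimes\ell_{k+1}}$. Given this pair, $Z_{k+1}$ has law $m_{U_k}$. Since $\mu$ is stationary, the claim holds for $k+1$.

By Lemmas \ref{lemm:selection} and \ref{lemm:monotone}, it follows that $\esp\rho(Z_k,U_k)=e_{\ell_k}(\mu)\le e_n(\mu)$ for $k\le n$. Hence $\esp\rho(X_1,U_1)\le e_n(\mu)$, and for $2\le k\le n$,
\[\esp\rho(X_k,U_k)\le\esp\rho(X_k,Z_k)+e_n(\mu)\le\tfrac12\esp\rho(X_{k-1},U_{k-1})+e_n(\mu).\]
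By induction $\esp\rho(X_k,U_k)\le2e_n(\mu)$, so that
\begin{equation}
\esp\wass_1\Big(\hat\mu_n,\frac1n\sum_{k=1}^n\delta_{U_k}\Big)\le2e_n(\mu).
\label{eq:shadow}
\end{equation}

The selected points make up the difference between the first pool and the last one:
\[\sum_{k=1}^n(\delta_{U_k}-\mu)=\sum_{i=1}^{2n}\big(\delta_{Y^{(1)}_i}-\mu\big)-\sum_{i=1}^{n}\big(\delta_{Y^{(n+1)}_i}-\mu\big).\]
Each of these two pools is an i.i.d.\ sample. Therefore
\[\esp\wass_1\Big(\frac1n\sum_{k=1}^n\delta_{U_k},\mu\Big)\le2e_{2n}(\mu)+e_n(\mu)\le3e_n(\mu),\]
and adding \eqref{eq:shadow} ends the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Wavelet coefficients of a contracting chain}\label{sec:wavelets}

Until Section \ref{sec:conclusion}, the chain is stationary and $\frac12$-contracting on a closed set $\Omega\subset\R^d$. We include a cut-off function in order to cover unbounded domains. Fix $A\ge1$ such that $\int\lVert x\rVert\dd\mu\le A$, and an $A$-Lipschitz function $\chi:\R^d\to[0,1]$ vanishing outside the ball $B(0,A)$. Set
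\[\sigma(f)=\hat\mu_n(\chi f)-\mu(\chi f),\qquad\nu=\chi\mu,\qquad p=\mu(\chi).\]
Implied constants depend only on $d$, $s$ and $A$.

\begin{prop}\label{prop:local}
With $\kappa=\max(\frac12,1-\frac sd)$, we have for all $n\ge1$:
\begin{align}
\esp\lVert\sigma\rVert_{\Bs}&\lesssim\Phi_s(\nu,n),\label{eq:local1}\\
\esp\lVert\sigma\rVert_{\Bs}&\lesssim p^\kappa\,r_{s,d}(n).\label{eq:local2}
\end{align}
\end{prop}

\subsection{Wavelets}

We fix compactly supported Daubechies wavelets with $\lfloor s\rfloor+1$ continuous derivatives, and normalize them as
\[\psi_\lambda(x)=\psi^\epsilon(2^jx-\tau),\qquad\lambda=(j,\tau,\epsilon),\quad j\ge0,\ \tau\in\mathbb{Z}^d,\ \epsilon\in\{0,1\}^d.\]
The value $\epsilon=0$ stands for the father wavelet and is allowed only when $j=0$. Put $\alpha_\lambda(f)=2^{jd}\int f\psi_\lambda\dd x$. We use the following classical facts \cite{Dau,Mey}.
\begin{itemize}
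\item[(W1)] If $\epsilon\neq0$, then $\psi_\lambda$ is orthogonal to all polynomials of degree at most $s$.
\item[(W2)] If $f\in\Bs$, then $\lvert\alpha_\lambda(f)\rvert\lesssim2^{-js}$ and $f=\sum_\lambda\alpha_\lambda(f)\psi_\lambda$, the series over $j$ converging uniformly.
\item[(W3)] If $f$ is in the Sobolev space $H^s(\R^d)$, then $\sum_\lambda2^{j(2s-d)}\alpha_\lambda(f)^2\lesssim\lVert f\rVert_{H^s}^2$.
\end{itemize}

Let $Q_\lambda=2^{-j}(\tau+[0,1)^d)$. Given a cube $Q$, we write $\lvert Q\rvert$ for its volume and $Q^*$ for its concentric dilate by a fixed odd integer, chosen so that each $\psi_\lambda$ is supported in $Q_\lambda^*$. Note that $Q\subset R$ implies $Q^*\subset R^*$.

Set $\varphi_\lambda=\chi\psi_\lambda$ and $p_\lambda=\mu(\lvert\varphi_\lambda\rvert)$. Let $\Lambda_j$ be the set of indices of generation $j$ such that $\varphi_\lambda$ does not vanish identically on $\Omega$. The corresponding cubes lie within distance $\lesssim1$ of the origin. For $i\le j$ and $R\in\Dy_i$, let $\Lambda_j(R)=\{\lambda\in\Lambda_j:Q_\lambda\subset R\}$. Since the supports of the wavelets of one generation have bounded overlap,
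\begin{equation}
\sum_{\lambda\in\Lambda_j(R)}p_\lambda\lesssim\nu(R^*),\qquad\sum_{\lambda\in\Lambda_j}p_\lambda\lesssim p.
\label{eq:overlap}
\end{equation}
By stationarity, $\sigma(\psi_\lambda)$ is centered and $\esp\lvert\sigma(\psi_\lambda)\rvert\le2p_\lambda$.

\subsection{Variances of the coefficients}

For independent samples, the variance of $\sigma(\psi_\lambda)$ is $\lesssim p_\lambda/n$. The next lemma distributes the additional factor for a chain among the ancestors of $Q_\lambda$, so that each cube receives little from all its descendants of a given generation.

\begin{lemm}\label{lemm:variance}
For each $j$ there are numbers $g_{\lambda,i}\ge0$, where $\lambda\in\Lambda_j$ and $0\le i\le j$, such that
\begin{align}
\esp\big[\sigma(\psi_\lambda)^2\big]&\le\frac{2p_\lambda}{n}\sum_{i=0}^jg_{\lambda,i}&&\text{for all }\lambda\in\Lambda_j,\label{eq:variance}\\
\sum_{\lambda\in\Lambda_j(R)}g_{\lambda,i}&\lesssim1+j-i&&\text{for all } i\le j,\ R\in\Dy_i.\label{eq:packing}
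\end{align}
\end{lemm}

\begin{proof}
Let $\opL f(x)=m_x(f)$. The operator $\opL$ does not increase uniform norms, and divides Lipschitz constants by at least $2$. For $x,y\in\Omega$ put
\[\Delta_\lambda(x,y)=\sum_{t\ge0}\big\lvert\opL^t\varphi_\lambda(x)-\opL^t\varphi_\lambda(y)\big\rvert.\]
Each $\Delta_\lambda$ satisfies the triangle inequality.

For any choice of signs, bounded overlap shows that $F=\sum_{\lambda\in\Lambda_j}\pm\varphi_\lambda$ satisfies $\lVert F\rVert_\infty\lesssim1$ and $\Lip(F)\lesssim2^j$. Choosing the signs according to $t$, $x$ and $y$, we get
\[\sum_{\lambda\in\Lambda_j}\big\lvert\opL^t\varphi_\lambda(x)-\opL^t\varphi_\lambda(y)\big\rvert=\opL^tF(x)-\opL^tF(y)\lesssim\min\big(1,2^{j-t}\lVert x-y\rVert\big).\]
Summing over $t$ yields
\begin{equation}
\sum_{\lambda\in\Lambda_j}\Delta_\lambda(x,y)\lesssim\log\big(2+2^j\lVert x-y\rVert\big).
\label{eq:Delta}
\end{equation}
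In particular, there is a constant $C_0\lesssim1$ such that $\Delta_\lambda(x,y)\le C_0$ for $x,y\in Q_\lambda^*\cap\Omega$.

The covariance of $\varphi_\lambda(X_k)$ and $\varphi_\lambda(X_{k+t})$ equals
$\iint\varphi_\lambda(x)\big(\opL^t\varphi_\lambda(x)-\opL^t\varphi_\lambda(y)\big)\dd\mu(x)\dd\mu(y)$. Therefore
\begin{equation}
\esp\big[\sigma(\psi_\lambda)^2\big]\le\frac2n\iint\lvert\varphi_\lambda(x)\rvert\,\Delta_\lambda(x,y)\dd\mu(x)\dd\mu(y).
\label{eq:cov}
\end{equation}

For each dyadic cube $R$ such that $R^*$ meets $\Omega$, fix a point $x_R\in R^*\cap\Omega$. Given $\lambda\in\Lambda_j$, let $R_0\supset\dots\supset R_j=Q_\lambda$ be the cubes $R_i\in\Dy_i$ containing $Q_\lambda$. Define
\[g'_{\lambda,0}=\int\Delta_\lambda(x_{R_0},y)\dd\mu(y),\qquad g'_{\lambda,i}=\Delta_\lambda(x_{R_i},x_{R_{i-1}})\quad(1\le i\le j),\]
and $g_{\lambda,i}=g'_{\lambda,i}+C_0\one_{i=j}$. If $x\in\Omega$ and $\varphi_\lambda(x)\ne0$, the triangle inequality along $x,x_{R_j},\dots,x_{R_0},y$ gives $\int\Delta_\lambda(x,y)\dd\mu(y)\le\sum_ig_{\lambda,i}$. With \eqref{eq:cov}, this proves \eqref{eq:variance}.

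Now fix $R\in\Dy_i$ with $\Lambda_j(R)\neq\varnothing$. If $i\ge1$, the points $x_{R_i}$ and $x_{R_{i-1}}$ are the same for all $\lambda\in\Lambda_j(R)$, and their distance is $\lesssim2^{-i}$. So \eqref{eq:Delta} gives $\sum_{\lambda\in\Lambda_j(R)}g'_{\lambda,i}\lesssim1+j-i$. If $i=0$, the same bound follows from \eqref{eq:Delta} and Jensen's inequality, because $\int\lVert x_R-y\rVert\dd\mu(y)\lesssim1$. The term $C_0$ only occurs when $i=j$, and then $\Lambda_j(R)$ has at most $2^d$ elements. This proves \eqref{eq:packing}.
\end{proof}

\subsection{Summation over scales}

We prove \eqref{eq:local1}. By \eqref{eq:variance} and the bound $\esp\lvert\sigma(\psi_\lambda)\rvert\le2p_\lambda$,
\[\esp\lvert\sigma(\psi_\lambda)\rvert\le2\sum_{i=0}^j\min\Big(p_\lambda,\sqrt{p_\lambda g_{\lambda,i}/n}\Big).\]
For $R\in\Dy_i$, the Cauchy--Schwarz inequality, \eqref{eq:overlap} and \eqref{eq:packing} give
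\[\sum_{\lambda\in\Lambda_j(R)}\min\Big(p_\lambda,\sqrt{p_\lambda g_{\lambda,i}/n}\Big)\lesssim\sqrt{1+j-i}\;h_n(\nu(R^*)).\]
The function $h_n$ is subadditive, and $R^*$ is the union of a bounded number of neighbors of $R$ in $\Dy_i$. Using (W2), we obtain
\begin{align*}
\esp\lVert\sigma\rVert_{\Bs}&\lesssim\sum_{j\ge0}2^{-js}\sum_{\lambda\in\Lambda_j}\esp\lvert\sigma(\psi_\lambda)\rvert\\
&\lesssim\sum_{i\ge0}\Big(\sum_{j\ge i}2^{-js}\sqrt{1+j-i}\Big)\sum_{R\in\Dy_i}h_n(\nu(R))\lesssim\Phi_s(\nu,n),
\end{align*}
which is \eqref{eq:local1}.

The measure $\nu$ has mass $p\le1$ and charges $\lesssim2^{jd}$ cubes of $\Dy_j$. Hence
\[\Phi_s(\nu,n)\lesssim\sum_{j\ge0}2^{-js}\min\big(p,\ 2^{jd/2}\sqrt{p/n}\big).\]
If $s>d/2$, this is $\lesssim\sqrt{p/n}$. If $s<d/2$, splitting the sum at $2^{jd}=pn$ shows that it is $\lesssim p\,(pn)^{-s/d}$. If $s=d/2$, splitting at $2^{jd}=n$ shows that it is $\lesssim\sqrt{p/n}\,\log2n$. This proves \eqref{eq:local2}, except when $s=d/2$ is an integer.

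\subsection{Critical regularity in even dimension}

Assume now that $s=d/2$ is an integer. Functions in $\Bs$ then have bounded weak derivatives of order $s$, which is stronger than the decay in (W2). We exploit this through a form of Fefferman's $H^1$--BMO inequality. The proof is classical (compare \cite{FJ,Mey}), and we include it for completeness.

\begin{lemm}\label{lemm:duality}
For all $f\in\Bs$ and all finitely supported families $(b_\lambda)$ of real numbers,
\[\sum_\lambda\lvert\alpha_\lambda(f)b_\lambda\rvert\lesssim\int\Big(\sum_\lambda\frac{b_\lambda^2}{\lvert Q_\lambda\rvert}\one_{Q_\lambda}(x)\Big)^{\frac12}\dd x.\]
\end{lemm}

\begin{proof}
Let $R\in\Dy_i$ with $i\ge0$, and let $P$ be the Taylor polynomial of $f$ of degree $s-1$ at the center of $R$. Let $\eta$ be a smooth function equal to $1$ on $R^*$, supported in the double of $R^*$, whose derivatives of order $k\le s$ are $\lesssim2^{ik}$. On this support, the derivatives of order $k\le s$ of $f-P$ are $\lesssim2^{-i(s-k)}$. Hence $\lVert\eta(f-P)\rVert_{H^s}^2\lesssim\lvert R\rvert$.

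By (W1), $\alpha_\lambda(f)=\alpha_\lambda(\eta(f-P))$ when $Q_\lambda\subset R$ and $\epsilon\ne0$. A father wavelet with $Q_\lambda\subset R$ occurs only if $i=0$, and its coefficient is $\lesssim1$. Since $2s=d$, (W3) gives a constant $C_1\lesssim1$ such that
\[\sum_{Q_\lambda\subset R}\alpha_\lambda(f)^2\le C_1\lvert R\rvert.\]
By Markov's inequality, the set
\[E_R=\Big\{x\in R:\sum_{\lambda\,:\,x\in Q_\lambda\subset R}\frac{\alpha_\lambda(f)^2}{\lvert Q_\lambda\rvert}\le2C_1\Big\}\]
has volume at least $\lvert R\rvert/2$. Thus
\[\sum_\lambda\lvert\alpha_\lambda(f)b_\lambda\rvert\le2\int\sum_{\lambda\,:\,x\in E_{Q_\lambda}}\frac{\lvert\alpha_\lambda(f)b_\lambda\rvert}{\lvert Q_\lambda\rvert}\dd x.\]
For each $x$, considering the largest cube $R$ such that $x\in E_R$ shows that the sum of $\alpha_\lambda(f)^2/\lvert Q_\lambda\rvert$ over these indices is at most $2C_1$. The Cauchy--Schwarz inequality concludes the proof.
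\end{proof}

Let $J=\lceil\frac1d\log_2n\rceil$, and define
\[u_j=\sum_{\lambda\in\Lambda_j}\frac{p_\lambda}{\lvert Q_\lambda\rvert}\one_{Q_\lambda},\qquad G_j=\sum_{i=0}^j\sum_{\lambda\in\Lambda_j}g_{\lambda,i}\one_{Q_\lambda}.\]
By (W2) and \eqref{eq:overlap}, the generations $j>J$ contribute $\lesssim p\,2^{-Js}\le p/\sqrt n$ to $\esp\lVert\sigma\rVert_{\Bs}$. To the other generations we apply Lemma \ref{lemm:duality} with $b_\lambda=\sigma(\psi_\lambda)$, then Jensen's inequality and \eqref{eq:variance}. This yields
\begin{equation}
\esp\lVert\sigma\rVert_{\Bs}\lesssim\frac p{\sqrt n}+\frac1{\sqrt n}\int\Big(\sum_{j=0}^Ju_jG_j\Big)^{\frac12}\dd x.
\label{eq:square}
\end{equation}

We need three estimates. First, $\int u_j\lesssim p$ by \eqref{eq:overlap}. Second, there are $\lesssim2^{id}$ cubes $R\in\Dy_i$ with $\Lambda_j(R)\ne\varnothing$, so \eqref{eq:packing} gives $\sum_{\lambda\in\Lambda_j}g_{\lambda,i}^2\lesssim2^{id}(1+j-i)^2$. Consequently
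\[\lVert G_j\rVert_{L^2}\lesssim\sum_{i=0}^j2^{-(j-i)d/2}(1+j-i)\lesssim1.\]
Third, by \eqref{eq:overlap}, the function $u=\sup_ju_j$ is at most a constant times the Hardy--Littlewood maximal function of $\nu$. By the weak maximal inequality, $\{u>t\}$ has volume $\lesssim p/t$. As $u$ vanishes outside a set of volume $\lesssim1$,
\[\int\sqrt u\dd x\lesssim\int_0^\infty\min(1,p/t^2)\dd t=2\sqrt p.\]

Using $u_j\le\sqrt u\sqrt{u_j}$ and the Cauchy--Schwarz inequality twice, we get
\[\int\Big(\sum_{j=0}^Ju_jG_j\Big)^{\frac12}\le\Big(\int\sqrt u\Big)^{\frac12}\Big(\sum_{j=0}^J\Big(\int u_j\Big)^{\frac12}\lVert G_j\rVert_{L^2}\Big)^{\frac12}\lesssim\sqrt{p\,(J+1)}.\]
Inserted into \eqref{eq:square}, this gives the remaining case of \eqref{eq:local2}. Proposition \ref{prop:local} is proved.

\subsection{Conclusion of the upper bounds}\label{sec:conclusion}

\begin{proof}[Proof of the upper bounds in Theorems \ref{main:rates} and \ref{main:measure}]
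Translating by an integer vector, we may assume that $\Omega$ meets $[0,1)^d$. Take $\chi=\max(0,1-\operatorname{dist}(\cdot,\Omega))$ and $A=1+\sqrt d+\diam\Omega$, so that $\nu=\mu$ and $p=1$. Subtracting a constant and multiplying by a smooth cut-off shows that every $f\in\Cs$ agrees on $\Omega$, up to an additive constant, with a bounded multiple of an element of $\Bs$. Proposition \ref{prop:local} therefore gives both bounds for stationary $\frac12$-contracting chains.

Both $k\,r_{s,d}(k)$ and $k\,\Phi_s(\mu,k)$ are non-decreasing in $k$. So Lemma \ref{lemm:reduction} gives the general case, up to an additive term $\lesssim1/N$. This term is absorbed, because $r_{s,d}(N)\gtrsim N^{-1/2}$ and, by subadditivity, $\Phi_s(\mu,N)\ge h_N(1)=N^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main:unbounded}]
By Lemma \ref{lemm:reduction}, it suffices to prove the bound $Cr_{s,d}(n)$ for stationary $\frac12$-contracting chains. Here constants depend on $d$, $s$, $q$ and $M$.

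If $s\le d/2$, the assumption on $q$ reads $q\kappa>s$. If $s>d/2$, choose $s'\in[1,s]$ with $d/2<s'<q/2$. Then $\Cs$ is contained in a bounded multiple of $\mathcal{C}^{s'}_1$ and $r_{s',d}=r_{s,d}$, so we may replace $s$ by $s'$. In all cases we can thus assume $q\kappa>s$.

As in \cite{DSS,FG}, we split $\R^d$ into annuli. Take a smooth partition of unity $(\eta_\ell)_{\ell\ge0}$, with $\eta_0$ supported in $\{\lVert x\rVert\le2\}$ and $\eta_\ell=\eta(2^{-\ell}\,\cdot)$ for $\ell\ge1$, where $\eta$ is supported in $\{\frac12\le\lVert x\rVert\le2\}$. Let $f\in\Cs$ with $f(0)=0$. Since $s\ge1$, the functions $f_\ell(x)=2^{-\ell s}(\eta_\ell f)(2^\ell x)$ lie in a bounded multiple of $\Bs$.

For $\ell\ge1$, let $\chi_\ell$ be a $4$-Lipschitz cut-off equal to $1$ on $\{\frac12\le\lVert x\rVert\le2\}$ and to $0$ outside $\{\frac14\le\lVert x\rVert\le3\}$. Define $\chi_0$ in the same way, without the lower bounds on $\lVert x\rVert$. Let $\sigma_\ell$ be the signed measure $\sigma$ associated with $\chi_\ell$ and the chain $(2^{-\ell}X_k)$, which is again $\frac12$-contracting. Then
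\[\hat\mu_n(f)-\mu(f)=\sum_{\ell\ge0}2^{\ell s}\sigma_\ell(f_\ell).\]
Proposition \ref{prop:local} applies to $\sigma_\ell$ with $A=\max(4,M^{1/q})$, and with $p\lesssim2^{-\ell q}$ by Markov's inequality. Hence
\[\esp\lVert\hat\mu_n-\mu\rVert_{\Cs}\lesssim\sum_{\ell\ge0}2^{\ell(s-q\kappa)}r_{s,d}(n)\lesssim r_{s,d}(n).\qedhere\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower bounds}\label{sec:lower}

\subsection{The lazy chain}

Given $\mu$ and $\theta$, the kernel $m_x=\theta\delta_x+(1-\theta)\mu$ has stationary measure $\mu$ and satisfies \eqref{eq:contraction} with $D=1$.

\begin{lemm}\label{lemm:lazy}
The stationary chain with this kernel satisfies $\esp\lVert\hat\mu_n-\mu\rVert_\F\ge\frac18e_N(\mu,\F)$.
\end{lemm}

\begin{proof}
We can write $\hat\mu_n=\sum_{i=1}^K\omega_i\delta_{Y_i}$, where $K-1$ is binomial with parameters $n-1$ and $1-\theta$, the weights $\omega_i$ sum to $1$, and $(Y_i)$ is an i.i.d.\ sample of $\mu$ independent of $(K,\omega)$. Given $(K,\omega)$, the expected error is unchanged by permuting the weights. Averaging over permutations and using convexity, we see that it is at least $e_K(\mu,\F)$.

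By \eqref{eq:N}, $\esp[K-1]\le\bar n\le2N$, so $K\le4N$ with probability at least $1/2$. On this event, Lemma \ref{lemm:monotone} gives $e_K\ge e_{4N}\ge e_N/4$.
\end{proof}

This completes the proof of Theorem \ref{main:W1}. It remains to bound $e_N(\mu,\Cs)$ from below.

\subsection{Test functions with random signs}

In the rest of this section $\mu$ is compactly supported in $\R^d$, and the constants in the lower bounds depend only on $d$ and $s$. Let $S=\frac1N\sum_{i=1}^N\varepsilon_i\delta_{Y_i}$, where the $\varepsilon_i$ are independent uniform signs, independent of the sample. The standard symmetrization inequality gives
\begin{equation}
\esp\lVert S\rVert_{\Bs}\le\esp\Big\lVert\frac1N\sum_i\varepsilon_i(\delta_{Y_i}-\mu)\Big\rVert_{\Bs}+\esp\Big\lvert\frac1N\sum_i\varepsilon_i\Big\rvert\le2e_N(\mu,\Cs)+N^{-\frac12}.
\label{eq:sym}
\end{equation}
Let $\varphi$ be a bounded function equal to $1$ on a set $E$, and let $b$ be the number of sample points in $E$, a binomial variable. By the inequalities of Khintchine and H\"older,
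\begin{equation}
\esp\lvert S(\varphi)\rvert\gtrsim\frac{\esp\sqrt b}{N}\ge\frac{(\esp b)^{3/2}}{N(\esp b^2)^{1/2}}\ge\frac{\mu(E)}{\sqrt{1+N\mu(E)}}\gtrsim h_N(\mu(E)).
\label{eq:bump}
\end{equation}

Given a smooth compactly supported $\varphi:\R^d\to[0,1]$ and a cube $Q=2^{-j}(\tau+[0,1)^d)$, write $\varphi_Q(x)=\varphi(2^jx-\tau)$. Let $\zeta_Q=\pm1$ be the sign of $S(\varphi_Q)$, and set $F_j=\sum_{Q\in\Dy_j}\zeta_Q\varphi_Q$. By bounded overlap, the derivatives of order $k$ of $F_j$ are $\lesssim2^{jk}$, for $0\le k\le s+1$.

\begin{prop}\label{prop:lower}
For all $s>0$ and $j\ge0$,
\begin{equation}
2^{-js}\sum_{Q\in\Dy_j}h_N(\mu(Q))\lesssim e_N(\mu,\Cs)+N^{-\frac12}.
\label{eq:onescale}
\end{equation}
If $s$ is not an integer, then $\Phi_s(\mu,N)\lesssim e_N(\mu,\Cs)+N^{-1/2}$. If $s$ is an integer, the same holds with an additional factor $\log2N$.
\end{prop}

\begin{proof}
Take $\varphi$ equal to $1$ on $[0,1]^d$. By \eqref{eq:bump}, $\esp S(F_j)\gtrsim\sum_{Q\in\Dy_j}h_N(\mu(Q))$. Since $2^{-js}F_j$ lies in a bounded multiple of $\Bs$, \eqref{eq:sym} gives \eqref{eq:onescale}. The generations with $2^{js}>\sqrt N$ contribute $\lesssim N^{-1/2}$ to $\Phi_s(\mu,N)$, so summing \eqref{eq:onescale} over the others gives the last claim.

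If $s=k+\gamma$ with $0<\gamma<1$, consider $f=\sum_{j\ge0}2^{-js}F_j$. Its derivatives of orders $0,\dots,k$ are $\lesssim1$. Between two points $x$ and $y$, those of order $k$ vary by at most a constant times
\[\sum_{j\ge0}2^{-j\gamma}\min\big(1,2^j\lVert x-y\rVert\big)\lesssim\lVert x-y\rVert^\gamma.\]
So $f$ lies in a bounded multiple of $\Bs$, while $\esp S(f)\gtrsim\Phi_s(\mu,N)$. We conclude by \eqref{eq:sym}.
\end{proof}

Conversely, an i.i.d.\ sequence is a $\frac12$-contracting chain, so Section \ref{sec:conclusion} gives $e_N(\mu,\Cs)+N^{-1/2}\le C\,\Phi_s(\mu,N)$. This completes the proof of Theorem \ref{main:measure}.

\subsection{The Lebesgue measure}

Let $\mu$ be the Lebesgue measure on $[0,1]^d$. By Lemma \ref{lemm:lazy}, the lower bound in Theorem \ref{main:rates} follows once we show that $e_N(\mu,\Cs)\gtrsim r_{s,d}(N)$.

A single test function that is not constant on the cube gives $e_N(\mu,\Cs)\gtrsim N^{-1/2}$. This settles the case $s>d/2$, and allows us to drop the term $N^{-1/2}$ in \eqref{eq:sym} and Proposition \ref{prop:lower}. The left-hand side of \eqref{eq:onescale} equals $2^{-js}\min(1,2^{jd/2}/\sqrt N)$. Choosing $2^{jd}\asymp N$ settles the case $s<d/2$. If $s=d/2$ with $d$ odd, then $s$ is not an integer and $\Phi_s(\mu,N)\gtrsim\log(2N)/\sqrt N$, which settles this case too.

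Assume finally that $s=d/2$ is an integer. We adapt the stopping argument of \cite{AKT}. Take $\varphi$ supported in $(0,1)^d$ and equal to $1$ on $[\frac14,\frac34]^d$, and keep only the cubes contained in $[0,1)^d$. Let $J=1+\lfloor\frac1d\log_2N\rfloor$, and let $v_j$ be the vector of all partial derivatives of order $s$ of $2^{-js}F_j$.

We have $\lVert v_j\rVert_\infty\lesssim1$ and $\Lip(v_j)\lesssim2^j$, and $v_j$ has zero mean on each cube of $\Dy_j$. Hence $\lvert\int v_i\cdot v_j\rvert\lesssim2^{-\lvert i-j\rvert}$, and $V=\sum_{j<J}v_j$ satisfies $\int\lVert V\rVert^2\lesssim J$. For the same reasons, the mean $V_Q$ of $V$ on a cube $Q\in\Dy_i$ with $i<J$ satisfies
\begin{equation}
\Big\lVert V_Q-\sum_{j\le i}v_j(x)\Big\rVert\lesssim\sum_{j\le i}2^{j-i}\lesssim1\qquad\text{for all }x\in Q.
\label{eq:almost}
\end{equation}

Let $L\ge1$ be a constant to be chosen. Call $Q$ \emph{good} if $\lVert V_R\rVert\le L\sqrt J$ for every dyadic cube $R$ with $Q\subset R\subset[0,1)^d$, and \emph{bad} otherwise. The unit cube is good. By Doob's maximal inequality for the dyadic averages of $V$, the bad cubes of any one generation have total volume $\lesssim L^{-2}$, whatever the signs $\zeta_Q$. Define
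\[f=\sum_{j<J}2^{-js}\sum_{Q\in\Dy_j\text{ good}}\zeta_Q\varphi_Q.\]
At a point $x$ of the unit cube, the vector of derivatives of order $s$ of $f$ is $\sum_{j\le i}v_j(x)$, where $i<J$ is the last generation in which the cube containing $x$ is good. By \eqref{eq:almost}, its norm is $\lesssim L\sqrt J$. As $f$ is smooth and supported in the unit cube, $f/(L\sqrt J)$ lies in a bounded multiple of $\Bs$.

Let $Q\in\Dy_j$ with $j<J$, so that $\lvert Q\rvert\ge1/N$ and $2^{-js}=\lvert Q\rvert^{1/2}$. By \eqref{eq:bump}, $\esp\lvert S(\varphi_Q)\rvert\ge c_0\sqrt{\lvert Q\rvert/N}$ for some $c_0=c_0(d)>0$. Also $\esp[S(\varphi_Q)^2]\le\lvert Q\rvert/N$. By the Cauchy--Schwarz inequality,
\[2^{-js}\esp\big[\lvert S(\varphi_Q)\rvert\one_{Q\text{ good}}\big]\ge\frac{\lvert Q\rvert}{\sqrt N}\Big(c_0-\sqrt{\pr[Q\text{ bad}]}\Big).\]
By concavity, $\sum_{Q\in\Dy_j}\lvert Q\rvert\sqrt{\pr[Q\text{ bad}]}\lesssim1/L$, and we choose $L$ so that this sum is at most $c_0/2$. Then $\esp S(f)\gtrsim J/\sqrt N$, whence $\esp\lVert S\rVert_{\Bs}\gtrsim\sqrt{J/N}$. By \eqref{eq:sym}, this completes the proof of Theorem \ref{main:rates}.

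%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concentration}\label{sec:conc}

\begin{proof}[Proof of Corollary \ref{main:conc}]
We use the notation of the proof of Lemma \ref{lemm:reduction}, with $\F=\Cs$. Each $\Psi_a$ is a function of at most $N$ successive points of a $\frac12$-contracting chain, and Theorem \ref{main:rates} gives $\esp\Psi_a\le CN\,r_{s,d}(N)$.

Two copies of this chain, started anywhere, can be coupled so that their mean distance after $i$ steps is at most $2^{-i}\diam\Omega$. The conditional expectation of $\Psi_a$ given the first $k$ points therefore changes by at most
\[b=\frac{H(\diam\Omega)^\beta}{1-2^{-\beta}}\]
when only the $k$-th point is changed. Hoeffding's lemma, applied to each martingale increment, gives
\[\esp e^{u(\Psi_a-\esp\Psi_a)}\le e^{u^2b^2N/8}\qquad\text{for all }u>0.\]
By convexity of the exponential, the average $\frac1{T'}\sum_a(\Psi_a-\esp\Psi_a)$ satisfies the same bound. It is therefore at least $Nt/2$ with probability at most $e^{-Nt^2/(2b^2)}$. The corollary follows from \eqref{eq:classes}, after doubling $C$.
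\end{proof}

\end{document}
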